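\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{expect}[thm]{Expectation}
\numberwithin{equation}{section}

\newcommand\An{{\operatorname{Aut}(F_n)}}
\newcommand\bQ{{\bf Q}}
\newcommand\bZ{{\bf Z}}
\newcommand\h{{\overline{h}}}
\newcommand\La{{\textstyle\bigwedge}}
\newcommand\cA{{\mathcal A}}
\newcommand\cF{{\mathcal F}}
\newcommand\cM{{\mathcal M}}
\newcommand\cN{{\mathcal N}}
\newcommand\cO{{\mathcal O}}
\newcommand\cQ{{\mathcal Q}}
\newcommand\cR{{\mathcal R}}
\newcommand\fg{{\mathfrak g}}
\newcommand\fn{{\mathfrak n}}
\newcommand\fS{{\mathfrak S}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Sym}{Sym}
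\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}

\title[Twisted Morita--Mumford classes with arbitrary coefficients]{Twisted Morita--Mumford classes on braid groups with arbitrary coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the twisted Morita--Mumford classes with coefficients in a Schur functor $S_\lambda H$ are independent on the braid group $B_n$ for $n\ge|\lambda|+\ell(\lambda)$, a bound which is attained. For arbitrary algebraic coefficients we determine all their relations in degree $q$ when $n\ge q+2q^{2/3}$. This range is asymptotically optimal for $B_n$. It also improves the range $n\ge 3q$ in which the Albanese cohomology of $IA_n$ was known to be quadratic.
\end{abstract}

\maketitle

\section*{Introduction}

Let $F_n$ be a free group of rank $n\ge2$ and $H:=H_1(F_n;\bQ)$. Kawazumi \cite{Ka1} extended some of the twisted Morita--Mumford classes of the mapping class group to classes
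$$
h_p\in H^p(\An;H^*\otimes H^{\otimes(p+1)})\quad\text{and}\quad \h_p\in H^p(\An;H^{\otimes p}),\qquad p\ge1.
$$
In \cite{Ka2} he restricted them to the braid group $B_n\subset\An$. He proved that the $\h_p$'s are algebraically independent in $H^*(B_n;\La^*H)$ up to total degree $n$, that is, in cohomological degrees $q\le n/2$. He also asked for a description of the algebraic combinations of the $h_p$'s with other coefficients.

For large $n$ the situation on $\An$ is now understood. The stable cohomology with coefficients in $H^{\otimes q}$ was computed by Randal-Williams \cite{RW} and by Djament and Vespa \cite{Dj,V}. With mixed tensor coefficients it is generated by $h_1$ under products and contractions (Kawazumi and Vespa \cite{KV}, Lindell \cite{L1}). The class $h_1$ satisfies a quadratic relation, the IH relation (Pettet \cite{P}, Lindell \cite{L2}). Katada \cite{Kt2} proved that on the IA--automorphism group $IA_n$ this implies all relations of degree $q$ when $n\ge3q$. This is the best range we know of for general coefficients.

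Our first result extends Kawazumi's theorem to all Schur functors. Let $\Pi_q$ be the set of partitions of the set $\{1,\dots,q\}$. For $P\in\Pi_q$ let $\h_P$ be the product of the classes $\h_{|I|}$, $I\in P$, the coefficients of $\h_{|I|}$ being placed in the positions $I$. With the signs chosen in Section \ref{sec1} we obtain an $\fS_q$--homomorphism
\begin{equation}\label{0-1}
\bQ\Pi_q\otimes\sgn\to H^q(B_n;H^{\otimes q}),\qquad P\mapsto\h_P .
\end{equation}
Its source is isomorphic to the stable group $H^q(\An;H^{\otimes q})$ \cite{RW}. Its isotypic component of type $\lambda$ gives the classes with coefficients in $S_\lambda H$.

\begin{theorem}\label{0.1}
Let $\lambda$ be a partition of $q$ with $\ell$ rows.
\begin{enumerate}
\item If $n\ge q+\ell$, the map \eqref{0-1} is injective on the component of type $\lambda$.
\item If $n<q+\ell$ and all the columns of $\lambda$ except possibly the first have even length, it is not injective there, even with $\An$ in place of $B_n$.
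\end{enumerate}
\end{theorem}

The case $\lambda=(1^q)$ of (1) is Kawazumi's theorem.

Our main result goes beyond the range of independence and allows any algebraic $\GL(H)$--module $M$. Put $U:=H^*\otimes\La^2H$, and let $\cA$ be the quotient of $\La^*U^*$ by the IH relation \eqref{1-1}. Every product and contraction of the $h_p$'s is given by an element of some $(\cA^q\otimes M)^{\GL(H)}$.

\begin{theorem}\label{0.2}
If $n\ge q+2q^{2/3}$, then the natural map
$$
(\cA^q\otimes M)^{\GL(H)}\to H^q(B_n;M)
$$
is injective for every algebraic $\GL(H)$--module $M$.
\end{theorem}

So in this range the relations on $B_n$ and on $\An$ are the same, and all follow from the IH relation by linear algebra in the $n$--dimensional space $H$. The Albanese cohomology of $IA_n$ is the subalgebra generated by $H^1(IA_n;\bQ)=U^*$.

\begin{corollary}\label{0.3}
If $n\ge q+2q^{2/3}$, then $\cA^q$ maps isomorphically onto the Albanese cohomology of $IA_n$ in degree $q$.
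\end{corollary}

The conclusion of Theorem \ref{0.2} fails for $n=q+1$ whenever $q\ge3$ (Proposition \ref{6.1}), so the coefficient of $q$ is optimal. We expect that $n\ge q+2$ suffices, but we have not proved this.

As in \cite{Ka2} and Katada \cite{Kt1}, we evaluate the classes on abelian cycles. Ours are indexed by rooted forests (Section \ref{sec2}), and they give Theorem \ref{0.1} directly (Section \ref{sec3}). In Section \ref{sec4} a Berezin integral converts the dual of $\cA$ into differential invariants of volume-preserving maps, and forests into iterated Jacobians. In Section \ref{sec5} we prove by Bott's theorem that these Jacobians span the invariants. Section \ref{sec6} discusses the limits of the result.

\section{Twisted Morita--Mumford classes and the IH relation}\label{sec1}

Let $X_1,\dots,X_n$ be the standard basis of $H$ and $l_1,\dots,l_n$ its dual. We identify $X_a\wedge X_b$ with $X_a\otimes X_b-X_b\otimes X_a$. We use the following facts from \cite{Ka1}, recalled in \cite[Sections 1 and 4]{Ka2}.
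\begin{itemize}
\item The class $h_p$ is a Gysin image of the $(p+1)$-st power of a class of degree $1$. Hence it is alternating in its factors $H$. In particular $h_1\in H^1(\An;U)$.
\item We have $h_p=(h_1\otimes1^{\otimes(p-1)})\circ\dots\circ(h_1\otimes1)\circ h_1$. The class $\h_p$ is obtained by contracting $H^*$ with the first factor $H$.
\item On $IA_n$ the class $h_1$ is a homomorphism $\tau$ which induces $H_1(IA_n;\bQ)\cong U$.
\end{itemize}

Define $c^v_{ab}=-c^v_{ba}\in U^*$ by $u=\sum c^v_{ab}(u)\,l_v\otimes X_a\otimes X_b$. The algebra $\cA$ is the quotient of $\La^*U^*$ by the ideal generated by the elements
\begin{equation}\label{1-1}
\sum_s\left(c^s_{ab}c^v_{se}+c^s_{ae}c^v_{sb}\right),\qquad 1\le a,b,e,v\le n.
\end{equation}
Let $Z_q\subset\La^qU$ be the annihilator of this ideal, so that $Z_q=(\cA^q)^*$.

\begin{lem}\label{1.1}
The class $h_1^q\in H^q(\An;\La^qU)$ lies in the summand $H^q(\An;Z_q)$.
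\end{lem}

\begin{proof}
All the modules are completely reducible. Let $W\subset\La^2U^*$ be the span of \eqref{1-1}. The image of $h_1^2$ in $H^2(\An;W^*)$ vanishes, because $h_2=(h_1\otimes1)\circ h_1$ is alternating in its last two factors. Now $Z_q$ is the kernel of the natural map $\La^qU\to W^*\otimes\La^{q-2}U$. This map sends $h_1^q$ to a multiple of the product of that image with $h_1^{q-2}$.
\end{proof}

Thus each $\phi\in(\cA^q\otimes M)^{\GL(H)}=\Hom_{\GL(H)}(Z_q,M)$ defines a class $[\phi]:=\phi_*h_1^q$ in $H^q(\An;M)$. Its restriction to $B_n$ gives the map in Theorem \ref{0.2}.

It is convenient to regard the $c^v_{ab}$ as structure constants. Take any supercommutative $\cA$--algebra. We call an $n$--tuple $x=(x_1,\dots,x_n)$ of its odd elements a \emph{point}, and multiply points by
$$
(x*y)_v:=\sum_{a,b}c^v_{ab}\,x_ay_b .
$$
This product is commutative. The relations \eqref{1-1} say exactly that $(x*y)*z=(x*z)*y$, so it is associative. It is nilpotent since $\cA$ is finite dimensional. Hence a power series without constant term can be evaluated on a tuple of points.

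Let $L_x$ be the matrix of $y\mapsto x*y$. Its entries are even, and $L_{x*y}=L_xL_y$. We put $L_1:=1$ and $\Tr(x):=\operatorname{trace}L_x$. A \emph{generic point} is one whose coordinates $x_v$ are new odd variables, on which $\GL(H)$ acts as on the $X_v$.

Take generic points $x^1,\dots,x^q$, and identify $X_{v_1}\otimes\dots\otimes X_{v_q}$ with $x^1_{v_1}\cdots x^q_{v_q}$. A permutation of the points then acts as the place permutation twisted by the sign. By the formula for $h_p$, the class $\h_P$ is given, up to sign, by the invariant
\begin{equation}\label{1-2}
\prod_{I\in P}\Tr(x^I)\in\cA^q\otimes H^{\otimes q},
\end{equation}
where $x^I$ is the $*$--product of the $x^i$, $i\in I$. We fix the sign of $\h_P$ by \eqref{1-2}.

\section{Evaluation on the Artin braid groups}\label{sec2}

Let $\Gamma$ be a rooted forest on the vertex set $\{1,\dots,n\}$ with $q$ non-root vertices. For such a vertex $u$, let $u^+$ be its parent and $D_u$ the set of its descendants, including $u$. We put
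$$
\eta_u:=\sum_{v\in D_u}l_v\otimes(X_{u^+}\wedge X_v)\in U,\qquad z_\Gamma:=\bigwedge_u\eta_u\in\La^qU.
$$
Up to sign, $\eta_u$ is the image under $\tau$ of a basis-conjugating automorphism. For the role of forests in the cohomology of the group of these automorphisms see Jensen, McCammond and Meier \cite{JMM}.

Introduce an odd variable $\omega_u$ for each non-root $u$. The substitution
$$
\rho_\Gamma\colon c^v_{ab}\mapsto\sum_uc^v_{ab}(\eta_u)\,\omega_u
$$
sends $\alpha\in\La^qU^*$ to $\pm\alpha(z_\Gamma)\prod_u\omega_u$. Put
$$
\eps_v(x):=\sum_{u:\ v\in D_u}\omega_ux_{u^+}.
$$
Thus $\eps_v=0$ for a root, and $\eps_v(x)=\eps_{v^+}(x)+\omega_vx_{v^+}$ otherwise.

\begin{lem}\label{2.1}
We have $z_\Gamma\in Z_q$. After the substitution $\rho_\Gamma$,
$$
\eps_v(x*y)=\eps_v(x)\eps_v(y),\qquad \Tr(x)=\sum_v\eps_v(x).
$$
Moreover, for points $t=(t^1,\dots,t^k)$ and a power series $f$ without constant term,
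$$
f(t)_v=\sum_a(\partial_af)(\eps_v(t))\,t^a_v,\qquad\text{where }\eps_v(t):=(\eps_v(t^1),\dots,\eps_v(t^k)).
$$
\end{lem}

\begin{proof}
By definition
\begin{equation}\label{2-1}
(x*y)_v=\eps_v(x)y_v+\eps_v(y)x_v .
\end{equation}
If $\eps_{v^+}$ is multiplicative, then $\omega_v^2=0$ and \eqref{2-1} give
$$
\eps_v(x)\eps_v(y)=\eps_{v^+}(x*y)+\omega_v(x*y)_{v^+}=\eps_v(x*y).
$$
So every $\eps_v$ is multiplicative, and by \eqref{2-1} the map $x\mapsto x_v$ is a derivation along $\eps_v$. This gives the formula for $f(t)_v$. It also gives associativity, so $\rho_\Gamma$ kills \eqref{1-1} and $z_\Gamma\in Z_q$. Since $\eps_v(y)$ does not involve $y_v$, the diagonal entries of $L_x$ are the $\eps_v(x)$.
\end{proof}

Let $P_n\subset B_n\cap IA_n$ be the pure braid group, with its standard generators $A_{i,j}$. By \cite[Lemma 2.2]{Ka2},
\begin{equation}\label{2-2}
\tau(A_{i,j})=(l_i-l_j)\otimes(X_i\wedge X_j).
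\end{equation}

\begin{prop}\label{2.2}
Let $\phi\in\Hom_{\GL(H)}(Z_q,M)$. If $[\phi]$ vanishes on $P_n$, then $\phi(z_\Gamma)=0$ for every $\Gamma$.
\end{prop}

\begin{proof}
Extend $\phi$ equivariantly to $\La^qU$. Since $\GL(H)$ contains the permutation matrices, we may number the vertices in depth-first order, parents before children. Then
$$
D_u,\qquad I'_u:=[u^+,u-1],\qquad I_u:=I'_u\sqcup D_u
$$
are intervals. Any two of the $I_u$ are nested or disjoint. Each of $D_u$ and $I'_u$ is a singleton or one of the $I_{u'}$.

The full twist $\Delta_I$ on an interval $I$ of strings is the product, in a suitable order, of the $A_{i,j}$ with $i<j$ in $I$. Full twists on nested or disjoint intervals commute. So the $q$ braids $b_u:=\Delta_{I_u}\Delta_{I'_u}^{-1}\Delta_{D_u}^{-1}$ commute. Evaluating $[\phi]$ on the abelian cycle they define, we get $\phi(\bigwedge_u\tau(b_u))=0$.

Let $g_s\in\GL(H)$ be given by $X_i\mapsto s^iX_i$. By \eqref{2-2},
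$$
g_s\tau(b_u)=\sum_{i\in I'_u,\ v\in D_u}(s^vl_i-s^il_v)\otimes(X_i\wedge X_v)=-s^{u^+}\eta_u+(\text{higher powers of }s).
$$
The polynomial $\phi(\bigwedge_ug_s\tau(b_u))$ in $s$ vanishes by equivariance. Its coefficient of $\prod_us^{u^+}$ is $\pm\phi(z_\Gamma)$.
\end{proof}

\section{Proof of Theorem \ref{0.1}}\label{sec3}

Let $\lambda'$ be the conjugate of $\lambda$. Because of the sign in \eqref{0-1}, we must decide whether the module $K\subset\bQ\Pi_q$ of relations contains the Specht module $S^{\lambda'}$.

\begin{proof}[Proof of \rm(1)]
Suppose it does. Colour $\{1,\dots,q\}$ with $\ell$ colours, using the $i$-th colour $\lambda_i$ times. Then $K$ contains an element $r=\sum r_PP\ne0$ which is alternating under the colour-preserving permutations. Among the partitions with $r_P\ne0$ choose one, $P_0$, with the largest number of blocks.

We build a forest $\Gamma$ with non-root vertices $1,\dots,q$. There are $n-q\ge\ell$ roots, and we give $\ell$ of them the $\ell$ colours. Arrange each block of $P_0$ in a path, and attach the first vertex of this path to the root of the same colour.

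By Lemma \ref{2.1}, the substitution $\rho_\Gamma$ sends \eqref{1-2} to
$$
\prod_{I\in P}\sum_v\prod_{i\in I}\eps_v(x^i)=\sum_{\sigma\in\fS_q}m(\sigma P)\prod_{i=1}^q\omega_{\sigma i}\,x^i_{(\sigma i)^+},\qquad m(P):=\prod_{I\in P}\#\bigcap_{u\in I}D_u .
$$
We extend $m$ linearly. By Proposition \ref{2.2}, the coefficient of $\prod_i\omega_ix^i_{i^+}$ in the image of $r$ vanishes. That is,
$$
\sum_\sigma\sgn(\sigma)\,m(\sigma r)=0,
$$
where $\sigma$ runs over the permutations with $(\sigma i)^+=i^+$ for all $i$. These preserve the colours, so each summand equals $m(r)$. Hence $m(r)=0$.

On the other hand, $m(P)\ne0$ exactly when each block of $P$ lies in one of the paths, that is, when $P$ refines $P_0$. By the choice of $P_0$ we get $m(r)=r_{P_0}m(P_0)\ne0$, a contradiction.
\end{proof}

\begin{proof}[Proof of \rm(2)]
Write $\lambda'=(\ell,\mu)$, where all the parts of $\mu$ are even, and put $d:=(q+\ell)/2$. Let $x$ be a generic point. Since $2d>n$, a product of $2d$ of its coordinates vanishes. Hence
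$$
\sum_{v_1,\dots,v_d}\frac{\partial}{\partial x_{v_d}}\cdots\frac{\partial}{\partial x_{v_1}}\Bigl((x*x)_{v_1}\cdots(x*x)_{v_d}\Bigr)=0.
$$
Expand by the Leibniz rule. In each term the $i$-th derivative falls on some factor, say the $\sigma(i)$-th. Up to sign the term is a product of traces of powers of $x$, one for each cycle of the self-map $\sigma$ of $\{1,\dots,d\}$. There are $d$ cycles only when $\sigma$ is the identity, and those terms add up to $\pm(2\Tr(x))^d$. So $\Tr(x)^d$ is a linear combination of products of fewer than $d$ traces of powers of $x$.

Let $P=\{I_1,\dots,I_d\}$. Substitute $x=\sum_js_jx^{I_j}$ and take the coefficient of $s_1\cdots s_d$. We obtain a relation on $\An$ of the form $P+(\text{partitions with fewer blocks})$. Therefore the module of relations on $\An$ maps onto the permutation module on the partitions with $\ell$ singletons and $d-\ell$ pairs.

The permutation module on the perfect matchings of $|\mu|$ letters contains $S^\mu$, since $\mu$ has even parts \cite[I.8, Example 6]{Ma}. The skew diagram $\lambda'/\mu$ is a horizontal strip of size $\ell$. By Pieri's rule the module of relations contains $S^{\lambda'}$.
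\end{proof}

\section{Iterated Jacobians}\label{sec4}

Fix $N\ge k\ge2$. Put $E:=\bQ^N$, and let $V$ be the span of the partial derivatives $\partial_1,\dots,\partial_k$ in $k$ commuting variables $t_1,\dots,t_k$. Consider $N$ power series $f_1,\dots,f_N$ in these variables with no constant term. The polynomials in their Taylor coefficients $\partial^\alpha f_i(0)$ form the ring
$$
J:=\Sym\Bigl(\bigoplus_{r\ge1}E\otimes S^rV\Bigr).
$$
Let $\fg_r$ be the space of divergence-free vector fields with homogeneous coefficients of degree $r$. The Lie algebra $\fg:=\bigoplus_{r\ge1}\fg_r$ acts on $J$. We denote by $\Inv_{n,q}$ the space of $\fg$--invariants all of whose monomials have $kn-q$ factors and $kn$ derivatives in total.

An \emph{iterated Jacobian} is an expression $\{F_1,\dots,F_k\}:=\det(\partial_aF_b)$ in which each $F_b$ is one of the $f_i$ or is itself an iterated Jacobian. A \emph{Jacobian monomial} of type $(n,q)$ is the value at $0$ of a product of $n-q$ iterated Jacobians having $n$ pairs of braces in total. It belongs to $\Inv_{n,q}$.

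Let $t=(t^1,\dots,t^k)$ be generic points. The Berezin integral $\int G\,dt$ is the coefficient in $G$ of the product of all the $kn$ coordinates $t^a_v$. We use two of its properties \cite{Be}. It kills partial derivatives. For an invertible change of odd coordinates $t=\theta(x)$ we have
\begin{equation}\label{4-1}
\int G(t)\,dt=\int G(\theta(x))\det(\partial\theta/\partial x)^{-1}\,dx .
\end{equation}
Note also that for a power series $f$ the Jacobian matrix of $f(t)$ with respect to the coordinates of $t^a$ is $L_{(\partial_af)(t)}$.

Let $\cF:=\La^*(E\otimes H)$ be the algebra of polynomials in the coordinates of $N$ generic points $x^1,\dots,x^N$. We define
$$
\Psi\colon Z_q\otimes\cF\to J,\qquad \Psi(z\otimes\psi):=\Bigl\langle z,\int\psi\bigl(f_1(t),\dots,f_N(t)\bigr)\,dt\Bigr\rangle ,
$$
where $z$ is paired with the component in $\cA^q\otimes J$.

\begin{prop}\label{4.1}\
\begin{enumerate}
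\item The image of $\Psi$ lies in $\Inv_{n,q}$.
\item Every Jacobian monomial of type $(n,q)$ has the form $\pm\Psi(z_\Gamma\otimes\psi)$.
\item Every $\GL(H)$--homomorphism $Z_q\otimes\cF\to\det(H)^{\otimes k}$, regarded as a linear form, factors through $\Psi$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) In $f_i(t)$ the coefficient $\partial^\alpha f_i(0)$ is multiplied by $|\alpha|$ coordinates $t^a_v$ and $|\alpha|-1$ structure constants. This gives the degrees.

For $\xi=\sum\xi_a\partial_a\in\fg$ put $\tilde\xi:=\sum_{a,v}\xi_a(t)_v\,\partial/\partial t^a_v$. This is a derivation of the product $*$, so $\tilde\xi(f(t))=(\xi f)(t)$. Hence the variation of the integrand under $\xi$ is obtained by applying $\tilde\xi$ to it. But
$$
\sum_{a,v}\frac{\partial\,\xi_a(t)_v}{\partial t^a_v}=\sum_a\operatorname{trace}L_{(\partial_a\xi_a)(t)}=0,
$$
so $\int\tilde\xi(G)\,dt=0$ for all $G$ by integration by parts.

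(2) Number the pairs of braces of the monomial by $1,\dots,n$. Let $\Gamma$ be the forest in which $u^+$ is the pair directly enclosing $u$, and let $F_v$ be the iterated Jacobian delimited by $v$. Let $\psi$ be the product of the $x^i_v$ for which $f_i$ is an argument of $F_v$. For a power series $F$ write $d_vF:=\sum_a(\partial_aF)(\eps_v(t))\,t^a_v$. By Lemma \ref{2.1}, $\rho_\Gamma$ turns the integrand into the product of the corresponding factors $d_vf_i$.

We extract the coefficient of all the $t^a_v$ and $\omega_u$, one vertex at a time, children before parents. Assume that each child $u$ of $v$ has been replaced by the factor $d_vF_u$. Then $t^1_v,\dots,t^k_v$ and $\omega_v$ occur only in the $k$ factors $d_vF$, where $F$ runs over the arguments of $F_v$. Their product is $\pm F_v(\eps_v(t))\,t^1_v\cdots t^k_v$. If $v$ is a root, this leaves $F_v(0)$. Otherwise
$$
F_v(\eps_v(t))=F_v(\eps_{v^+}(t))+\omega_v\,d_{v^+}F_v ,
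$$
which leaves the factor $d_{v^+}F_v$. In the end we obtain $\pm\prod F_v(0)$, the product being over the roots.

(3) Put $x':=(x^1,\dots,x^k)$ and $x'':=(x^{k+1},\dots,x^N)$. For $i>k$ let $g^i_v$ be an odd variable acting on $\cF$ as $\partial/\partial x^i_v$. A polynomial $\Theta$ in $x'$ and $g$ with coefficients in $\cA$ defines a map
$$
\cF\to\cA,\qquad\psi\mapsto\int(\Theta\psi)\big|_{x''=0}\,dx' .
$$
Every linear map $\cF\to\cA$ arises from a unique $\Theta$. The homomorphisms in (3) correspond to the $\GL(H)$--invariant $\Theta$ with coefficients in $\cA^q$.

By the first fundamental theorem for $\GL(H)$, the invariants are spanned by complete contractions of the tensors $c$, $x'$ and $g$. A connected contraction is either a tree of products ending in some $g^i$, or a cycle with such trees attached. So the algebra of invariants is generated by the elements $\sum_vw(x')_v\,g^i_v$ and $\Tr(w(x'))$, where $w$ is a monomial of positive degree. These are even and nilpotent. Hence the invariants are spanned by the exponentials
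$$
\Theta=\exp\Bigl(\Tr(w(x'))+\sum_{i>k}\sum_vw_i(x')_v\,g^i_v\Bigr),
$$
where $w$ and the $w_i$ are polynomials in $k$ variables without constant term. By Taylor's formula such a $\Theta$ defines the map
\begin{equation}\label{4-2}
\psi\mapsto\int\psi\bigl(x',w_{k+1}(x'),\dots,w_N(x')\bigr)\,e^{\Tr(w(x'))}\,dx' .
\end{equation}
Let $\theta$ be the formal diffeomorphism $\bigl(\int_0^{t_1}e^{-w}dt_1,\,t_2,\dots,t_k\bigr)$. Put $(f_1,\dots,f_k):=\theta^{-1}$ and $f_i:=w_i\circ\theta^{-1}$ for $i>k$. The change of odd coordinates $t=\theta(x')$ has Jacobian determinant $\det e^{-L_{w(x')}}=e^{-\Tr(w(x'))}$. By \eqref{4-1}, the map \eqref{4-2} is $\psi\mapsto\int\psi(f(t))\,dt$. Its component of degree $q$ is therefore $\Psi$ followed by evaluation at $f$.
\end{proof}

\section{Proof of Theorem \ref{0.2}}\label{sec5}

We shall deduce Theorem \ref{0.2} from the following generation theorem.

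\begin{thm}\label{5.1}
If $n\ge q+2q^{2/3}$, then $\Inv_{n,q}$ is spanned by Jacobian monomials, for all $k$ and $N$.
\end{thm}

Indeed, suppose that $\phi\colon Z_q\to M$ is nonzero and that $[\phi]$ vanishes on $P_n$. We may assume that $M$ is irreducible and $\phi$ is onto. Take $k\ge\max(q,2)$. The weights of $U$ have entries $\le1$, so those of $M$ have entries $\le k$. Thus $M^*\otimes\det(H)^{\otimes k}$ is a polynomial representation, and it is a summand of $\cF$ for large $N$. This gives a nonzero equivariant pairing $M\otimes\cF\to\det(H)^{\otimes k}$.

The composite of this pairing with $\phi\otimes1$ is nonzero. By Proposition \ref{4.1}(3) it equals $\varphi\circ\Psi$ for some linear form $\varphi$. By Propositions \ref{2.2} and \ref{4.1}(2), $\varphi$ kills the Jacobian monomials. By Theorem \ref{5.1} and Proposition \ref{4.1}(1) it kills the image of $\Psi$, a contradiction. This proves Theorem \ref{0.2}, even with $P_n$ in place of $B_n$.

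For Corollary \ref{0.3}, let $K$ be the kernel of $\cA^q\to H^q(IA_n;\bQ)$. It is stable under $\SL_n(\bZ)$ and under the scalars, hence under $\GL(H)$ by Zariski density. The projection $\phi\colon Z_q\to K^*$ has $[\phi]=0$ on $IA_n$, and so on $P_n$. Therefore $K=0$.

\subsection*{Two complexes}
It remains to prove Theorem \ref{5.1}. We prove at the same time a vanishing theorem for Lie algebra cohomology. The reduction to a Grassmannian below follows the geometric method of Kempf, Lascoux and Weyman \cite{W}.

Put $\fn:=\bigoplus_{r\ge2}\fg_r$, and let $C:=\La^*\fn^*\otimes J$ be the Chevalley--Eilenberg complex, where $\fn^*$ is the graded dual. Give the generators $E\otimes S^rV$ and $\fg_r^*$ the \emph{weight} $r-1$. Let $C_{n,q}=C_{n,q}(E)$ be the subcomplex of weight $q$ on which $\GL(V)$ acts by $\det^n$. It is polynomial of degree $kn-q$ in $E$, and $H^0(C_{n,q})=\Inv_{n,q}$.

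Fix $k$. We prove the following by induction on $q$:
\begin{itemize}
\item[$(*)$] If $n\ge q+2q^{2/3}$, then, for every $E$, the group $H^0(C_{n,q})$ is spanned by Jacobian monomials and $H^i(C_{n,q})=0$ for $i>0$.
\end{itemize}
For $q=0$ this is the first fundamental theorem for $\SL(V)$. Let $q\ge1$. Since $C_{n,q}(E)$ is a retract of $C_{n,q}(E\oplus\bQ)$, we may assume $N\ge k+2q$.

Put $B:=\La^kE\otimes\La^kV$. Adjoin to $C$ odd generators $B\otimes S^{r-1}V$, $r\ge2$, of degree $-1$ and weight $r-1$. We regard them as the non-constant Taylor coefficients of new power series $F_{i_1\dots i_k}$, so that $\fn$ acts on them. The derivation
$$
\kappa\colon\partial^\alpha F_{i_1\dots i_k}(0)\mapsto\partial^\alpha\{f_{i_1},\dots,f_{i_k}\}(0),\qquad|\alpha|\ge1,
$$
which is zero on $C$, preserves the weight and commutes with $\fn$ and $\GL(V)$. We obtain a double complex. Let $T$ be its part of weight $q$ and type $\det^n$.

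The column $T^{(j)}$ with $j$ new generators is $C_{n,q}$ for $j=0$. For $1\le j\le q$ it is a direct summand of $(\La^kE)^{\otimes j}\otimes C_{n-j,q-j}(E\oplus\bQ^j)$, contained in the part multilinear in the $j$ added series. By induction its cohomology is concentrated in Chevalley--Eilenberg degree $0$. Hence
\begin{equation}\label{5-1}
H^0(T)=\Inv_{n,q}/\kappa H^0(T^{(1)}),\qquad H^i(T)=H^i(C_{n,q})\quad(i>0).
\end{equation}
By induction again, $\kappa H^0(T^{(1)})$ is spanned by Jacobian monomials of type $(n-1,q-1)$ with one letter replaced by a Jacobian. These are Jacobian monomials of type $(n,q)$. So it suffices to prove that $H^i(T)=0$ for $i\ge0$.

\subsection*{Reduction to a Grassmannian}
Let $G$ be the Grassmannian of $k$--dimensional quotients of $E$, with the tautological sequence $0\to\cR\to E\to\cQ\to0$ and $\cO(1):=\det\cQ$.

\begin{lem}\label{5.2}
For $r\ge2$ there are homogeneous vector bundles
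$$
\cM_r\subset\La^kE\otimes S^{r-1}\cQ^*(-1),\qquad 0\to\cR\otimes S^r\cQ^*\to\cN_r\to S^{r-1}\cQ^*\to0
$$
with the following property. Each irreducible $\GL(E)$--constituent of $H^i(C_{n,q})$, respectively of $H^i(T)$, occurs in
$$
H^i(G;\cN_{r_1}\otimes\dots\otimes\cN_{r_d}(n)),\quad\text{respectively}\quad H^{i+d}(G;\cM_{r_1}\otimes\dots\otimes\cM_{r_d}(n)),
$$
for some $r_1,\dots,r_d\ge2$ with $\sum_j(r_j-1)=q$.
\end{lem}

\begin{proof}
The generators of weight $0$ form the coordinate ring $J_0=\Sym(E\otimes V)$ of $X:=\Hom(E,V^*)$. The differentials are $J_0$--linear. Filter by the number of generators of positive weight. Before we take the part of weight $q$ and type $\det^n$, the associated graded complex of $T$ is the graded symmetric algebra over $J_0$ on the complexes
$$
K_r:=J_0\otimes\bigl(B\otimes S^{r-1}V\to E\otimes S^rV\to\fg_r^*\bigr),\qquad r\ge2,
$$
placed in degrees $-1,0,1$. For $C$ the first term is omitted.

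Let $X^\circ\subset X$ be the set of surjections. It is a single $\GL(E)$--orbit, containing the point $f=(t_1,\dots,t_k,0,\dots,0)$. At this point the transposes of the two maps of $K_r$ are as follows. One sends $\xi\in\fg_r$ to the variation $\dot f=(\xi_1,\dots,\xi_k,0,\dots,0)$. The other sends a variation $\dot f$ of degree $r$ to the first variations of the Jacobians. The nonzero ones among these are $\sum_{a\le k}\partial_a\dot f_a$ and the $\pm\partial_a\dot f_i$ with $i>k$. The first map is injective, and its image is the kernel of the second. So $K_r$ is exact on $X^\circ$ except in degree $-1$.

Now $X^\circ\to G$ is a principal $\GL(V)$--bundle, and $V^*$ descends to $\cQ$. Let $\cM_r$ and $\cN_r$ be the kernels on $G$ of the first and the second map of $K_r$. They have the stated form, since the kernel of $V^*\otimes S^rV\to\fg_r^*$ is $S^{r-1}V$. On $X^\circ$ the complex $K_r$ is quasi-isomorphic to the pull-back of $\cM_r[1]$, and the two-term complex to that of $\cN_r$.

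In weight $q$ each of our two graded complexes is a sum of direct summands of tensor products of $d$ such complexes, with $\sum(r_j-1)=q$. It consists of free $J_0$--modules in degrees between $-q$ and $q$. The complement of $X^\circ$ has codimension $N-k+1$. So the local cohomology of the complex along this complement vanishes in degrees $\le N-k-q$, and in particular in degrees $\le q$. Therefore its cohomology injects into its hypercohomology on $X^\circ$. Taking the part of type $\det^n$ amounts to descending to $G$ and twisting by $\cO(n)$.
\end{proof}

A homogeneous bundle on $G$ has a filtration with quotients $S_\gamma\cQ\otimes S_\beta\cR$. Here $\gamma\in\bZ^k$ and $\beta\in\bZ^{N-k}$ are non-increasing, and $\nu:=(\gamma,\beta)$ is a weight of the fibre. We recall Bott's theorem \cite[Corollary 4.1.9]{W}. Such a quotient has no cohomology unless the numbers $\nu_i-i$ are distinct. In that case its only cohomology is $S_\pi E$, where $(\pi_i-i)$ is the decreasing rearrangement of $(\nu_i-i)$. It lies in the degree equal to the number of pairs $i<j$ with $\nu_i-i<\nu_j-j$.

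By \eqref{5-1}, every constituent of $H^i(T)$, $i\ge0$, is also one of $H^*(C_{n,q})$. In view of Lemma \ref{5.2}, the vanishing of these groups is a consequence of the next two statements.

\medskip\noindent{\bf Assertions.}
\begin{enumerate}
\item[(A)] If $S_\pi E$ occurs in $H^*(C_{n,q})$, then $\pi$ is a partition and
$$
\pi_1\le n,\qquad\sum_{i>k}\pi_i\le q,\qquad\sum_{i\le k}(n-\pi_i)\le2q.
$$
\item[(B)] For such $\pi$, and $r_j$ as in Lemma \ref{5.2}, the module $S_\pi E$ does not occur in $H^p(G;\cM_{r_1}\otimes\dots\otimes\cM_{r_d}(n))$ if $p\ge d$.
\end{enumerate}

\begin{proof}[Proof of Assertion \rm(A)]
A weight $\nu=(\gamma,\beta)$ of $\cN_{r_1}\otimes\dots\otimes\cN_{r_d}(n)$ satisfies $\gamma_a\le n$, $\beta_b\ge0$ and $\sum\beta_b\le d\le q\le n$. Since $\pi_1-1$ is the largest of the $\nu_i-i$, we get $\pi_1\le n$. Since the $\pi_i-i$ with $i>k$ are the $N-k$ smallest, we get $\sum_{i>k}\pi_i\le\sum\beta_b\le q$. Finally $\pi$ is a partition of $kn-q$, so $\sum_{i\le k}(n-\pi_i)=q+\sum_{i>k}\pi_i\le2q$.
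\end{proof}

\begin{proof}[Proof of Assertion \rm(B)]
Put $\chi:=n-q$ and $y:=q/\chi$. The bundle is the tensor product of $\cO(\chi)$ and the bundles
$$
\cM_r(r-1)\subset\La^kE\otimes S^{r-1}\cQ^*(r-2),\qquad r=r_1,\dots,r_d.
$$
In a weight of the right-hand side, each of the last $N-k$ entries is $0$ or $1$. For $a\le k$ the $a$-th entry is at least $r-2-\alpha_a$, where $\alpha_a\ge0$ and $\sum\alpha_a=r-1$. So at most one of these entries is negative, and it is then $-1$. Consequently every weight $(\gamma,\beta)$ of our bundle satisfies
\begin{equation}\label{5-2}
\beta_1\le d,\qquad\sum_{a\le k}\delta_a\le d,\qquad\text{where }\delta_a:=\max(\chi-\gamma_a,0).
\end{equation}

Suppose that such a weight contributes $S_\pi E$ in degree $p\ge d\ge1$. Let $p_a$ be the number of $b$ with $\beta_b-k-b>\gamma_a-a$. Then $p_1\le\dots\le p_k$ and $\sum p_a=p$. Let $e\ge1$ be the number of nonzero $p_a$. The rearrangement moves $\gamma_a-a$ to the position $a+p_a$, and $\beta_1-k-1$ to the position $k+1-e$. Hence
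\begin{equation}\label{5-3}
\pi_{a+p_a}=\gamma_a+p_a,\qquad\pi_{k+1-e}=\beta_1-e<d .
\end{equation}
So $e$ of the first $k$ parts of $\pi$ are smaller than $d$, and (A) gives $e(n-d)<2q$. As $d\le q\le n$, it follows that
\begin{equation}\label{5-4}
e<2y\qquad\text{and}\qquad eq<2q+ed .
\end{equation}

For $k-e<a\le k$ put $s_a:=p_a-\delta_a$. By \eqref{5-2} and \eqref{5-3},
$$
s_a\le p_a,\qquad s_a\le\pi_{a+p_a}-\chi,\qquad\sum_as_a\ge p-d\ge0 .
$$
In particular some $s_a$ is non-negative, and then $\chi\le\pi_{a+p_a}\le\pi_{k+1-e}<d$.

We now bound each $s_a$, using that $(i-k)\pi_i\le q$ for $i>k$ by (A). First, $p_k\ge d/e$. So \eqref{5-4} and $d>\chi$ give
$$
s_k+\chi\le\pi_{k+p_k}\le eq/d<2q/d+e<2y+e .
$$
Next let $a=k-j$ with $1\le j\le e-1$. If $s_a>j$, then $p_a>j$ and $\pi_{a+p_a}>\chi$, so that $(p_a-j)\chi\le q$. In either case $s_a\le j+y$.

Adding these bounds and using $e<2y$, we obtain
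$$
\chi<2y+e+(e-1)y+\tfrac12e(e-1)=(e+1)\left(y+\tfrac12e\right)<2y(2y+1).
$$
But $\chi\ge2q^{2/3}$ means that $2y\le q^{1/3}$. So the right-hand side is at most $q^{2/3}+q^{1/3}\le\chi$, a contradiction.
\end{proof}

This establishes $(*)$, and with it Theorem \ref{5.1}, Theorem \ref{0.2} and Corollary \ref{0.3}.

\section{Concluding remarks}\label{sec6}

The proof also computes $\cA^q$ in the range of Theorem \ref{0.2}. By Proposition \ref{4.1} and Theorem \ref{5.1}, the map $\Psi$ identifies $\Inv_{n,q}$ with the $\GL(H)$--coinvariants of $Z_q\otimes\cF\otimes\det(H)^{-k}$. Let $M$ be a constituent of $\La^qU$, take $k\ge\max(q,2)$ and $N$ large, and write $M^*\otimes\det(H)^{\otimes k}=S_{\pi'}H$. By the Cauchy formula for $\cF$ and by $(*)$, the multiplicity of $M$ in $Z_q$ equals that of $S_\pi E$ in the explicit virtual module $\sum_i(-1)^iC^i_{n,q}$.

Some restriction on the degree is necessary.

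\begin{prop}\label{6.1}
Let $n-1\le q\le\binom{n-1}2$. Then the map in Theorem \ref{0.2} has a nonzero kernel for some $M$. If moreover $q>2n-2$, the same is true with $\An$ in place of $B_n$.
\end{prop}

\begin{proof}
The elements \eqref{1-1} restrict to zero on the subspace $l_n\otimes\La^2\langle X_1,\dots,X_{n-1}\rangle$ of $U$. So a product of $q$ distinct $c^n_{ab}$, $a<b<n$, is nonzero in $\cA^q$. Let $K$ be the $\GL(H)$--submodule it generates, and $\phi\colon Z_q\to K^*$ the projection.

These $c^n_{ab}$ vanish on the submodule $U_0:=\{\sum_vl_v\otimes(X_v\wedge Y);\ Y\in H\}$. So $K$ lies in the image of $\La^q(U/U_0)^*$. By \eqref{2-2}, the full twist $\Delta$ on all the strings has $\tau(\Delta)\in U_0$. Hence the restriction of $[\phi]$ to $P_n$ comes from $P_n/\langle\Delta\rangle$. Since $P_n\cong P_n/\langle\Delta\rangle\times\bZ$ has cohomological dimension $n-1$, this quotient has no rational cohomology in degrees $\ge n-1$. Thus $[\phi]$ vanishes on $P_n$, and so on $B_n$, in which $P_n$ has finite index. The last statement holds because $\An$ has virtual cohomological dimension $2n-2$ \cite{CV}.
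\end{proof}

For each $q\ge3$, therefore, the least integer $n_0$ such that the conclusion of Theorem \ref{0.2} holds for all $n\ge n_0$ satisfies
$$
q+2\le n_0\le q+\lceil2q^{2/3}\rceil .
$$
We leave the following open.

\begin{expect}
The conclusions of Theorem \ref{0.2} and Theorem \ref{5.1} hold whenever $n\ge q+2$.
\end{expect}

Theorem \ref{5.1} has an older analogue on the line, namely Molev's description \cite{Mo} of the Lie algebra generated by generic vector fields. The homological approach to invariant differential operators goes back to Feigin and Fuks \cite{FF}. For divergence-free vector fields in the plane, Dzhumadil'daev's $5$--commutator \cite{Dz} is an invariant operation which is not a Lie polynomial.

\end{document}
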